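\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rk}{rk}

\title[Nodal sextics and symmetric determinants]{The number of nodes that forces a sextic surface to be a symmetroid}
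\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Cho showed that a sextic surface in $\PP^3_\CC$ with $65$ nodes is defined by the determinant of a symmetric $6\times6$ matrix of linear forms. We obtain the same conclusion for all nodal sextics with at least $62$ nodes, and show by an example that it fails for $61$. We also prove that on any nodal sextic, every half-even set of $35$ nodes comes from such a matrix. As a consequence, a sextic with $65$ nodes has exactly $1300$ inequivalent symmetric linear determinantal representations.
\end{abstract}
\maketitle

\section{Introduction}

A complex surface $X=(F=0)\subset\PP^3$ is \emph{nodal} if its singularities are ordinary double points. A nodal sextic has at most $65$ nodes \cite{JR}, and every number up to $65$ occurs \cite{Barth,CatCer}. We call a sextic a \emph{symmetroid} if it is defined by $\det A$ for a symmetric $6\times 6$ matrix $A$ of linear forms. The representations $A$ and $gAg^T$, with $g\in\mathrm{GL}_6(\CC)$, are regarded as equivalent. A general symmetroid has $35$ nodes, and they form a half-even set \cite{Cat}. In the other direction, one can ask how many nodes force a sextic to be a symmetroid.

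The known results concern $65$ nodes. In that case the code of even and half-even sets was determined, with computer assistance, by Catanese, Cho, Kiermaier and Kurz \cite{NSVar,Kurz}, and a symmetric matrix with diagonal degrees $(1,1,1,3)$ was obtained in \cite{NSVar}. Cho \cite[Theorem~1.1]{Cho} then used explicit words of this code to prove that every $65$-nodal sextic is a symmetroid. For $64$ nodes there are seven candidate codes, and for fewer nodes the candidates become very numerous; see \cite[Section~4]{Kurz}.

Our main result gives the exact range in which Cho's theorem holds.

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}
\item Let $X\subset\PP^3$ be a nodal sextic with at least $62$ nodes. Then $X$ is a symmetroid: there are a sheaf $\cF$ of rank one on $X$ and an exact sequence
\begin{equation}\label{eq:res}
0\to\cO_{\PP^3}(-4)^{\oplus6}\xrightarrow{\ A\ }\cO_{\PP^3}(-3)^{\oplus6}\to\cF\to0
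\end{equation}
with $A$ symmetric.
\item For every $\nu\le61$ there is a nodal sextic with exactly $\nu$ nodes which is not a symmetroid.
\end{enumerate}
\end{theorem}

In \cite{Cho} one particular half-even set of $35$ nodes is shown to give a sequence \eqref{eq:res}. In fact they all do, whatever the total number of nodes.

\begin{theorem}\label{thm:35}
For any nodal sextic $X$, the equivalence classes of symmetric linear determinantal representations of $X$ are in bijection with the half-even sets of $35$ nodes on $X$. If $X$ has $65$ nodes, there are exactly $1300$ classes.
\end{theorem}

Theorem~\ref{thm:35} is proved in Section~\ref{sec:sets}. The number $1300$ is read from \cite{Kurz}; nothing else in the paper uses the classification of the codes of sextics. In Section~\ref{sec:lattice} we lift a large part of the code to a lattice, using the double solid branched along $X$. The relation between divisors on a double solid and even sets goes back to Clemens \cite{Clemens} and Endra\ss\ \cite{EndrassCl}. What we exploit is the inner product on this lattice. Section~\ref{sec:61} treats its sublattices supported on $61$ nodes, and Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:main}.

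\begin{remark}
The sheaf $\cF(3)$ in \eqref{eq:res} is Ulrich in the sense of \cite{ES}. Thus every nodal sextic with at least $62$ nodes carries an Ulrich sheaf of rank one. Theorem~\ref{thm:main}(2) concerns symmetric matrices only, and we do not claim that $62$ is optimal for nonsymmetric ones.
\end{remark}

\section{Even and half-even sets of nodes}\label{sec:sets}

From now on $X=(F=0)$ is a nodal sextic with $\nu$ nodes. Let $\pi\colon\tilde X\to X$ be the minimal resolution, $H$ the pullback of a plane, and $E_P$ the exceptional curve over $P$. For $\cN\subset\Sing X$ put $E_\cN=\sum_{P\in\cN}E_P$.

\subsection{The code and its sheaves}

Suppose that $\delta H+E_\cN\sim2L$ with $\delta\in\{0,1\}$. Then $\cN$ is \emph{even} if $\delta=0$ and \emph{half-even} if $\delta=1$. We call all these sets \emph{words}. They form a binary code under symmetric difference, which we write as a sum. The \emph{weight} of a word is its cardinality, and a \emph{$k$-word} is a word of weight $k$. (In \cite{Cho,Kurz} a half-even set has one extra coordinate.)

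Since $\Pic\tilde X$ is torsion free, $\cN$ determines the sheaf $\cF=\pi_*\cO_{\tilde X}(-L)$. This sheaf is reflexive of rank one, is invertible exactly outside $\cN$, and has a product $\cF\otimes\cF\to\cO_X(-\delta)$. The cohomology of $\cF(m)$ is that of either $mH-L$ or $mH-L+E_\cN$. Riemann--Roch and Serre duality give
\begin{equation}\label{eq:RR}
\begin{gathered}
\chi(\cF(m))=11+\tfrac34(2m-\delta)(2m-\delta-4)-\tfrac14|\cN|,\\
h^i(\cF(m))=h^{2-i}(\cF(2+\delta-m)).
\end{gathered}
\end{equation}

\begin{theorem}[{\cite[Main Theorem~A]{CatTon}, \cite{Cat,Endrass}}]\label{thm:weights}
A nonempty even set has weight $24$, $32$, $40$ or $56$. The weight of a half-even set is congruent to $3$ modulo $4$, and is either $15$ or at least $27$. It is $15$ if and only if $h^0(\cF(1))\ne0$.
\end{theorem}

Accordingly, half-even sets will be called \emph{odd} words. A $15$-word is called a \emph{trope}.

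\begin{proposition}[{\cite{Dimca,Kloosterman}, \cite[Chapter~1]{NSVar}}]\label{prop:smooth}
For every $S\subset\Sing X$ there is a nodal sextic whose nodes are in bijection with $S$, and whose words correspond to the words of $X$ contained in $S$.
\end{proposition}

Indeed, the nodes impose independent conditions on sextic forms, so those outside $S$ can be smoothed while those in $S$ are kept. Simultaneous resolution then identifies the second integral cohomology groups, preserving $H$ and $E_P$ for $P\in S$.

The next lemma is known (see \cite{CasCat,NSVar}), but we need it in a precise form.

\begin{lemma}\label{lem:small}
Suppose that $|\cN|=15$, or that $|\cN|=24$, or that $\cN$ is half-even with $h^0(\cF(1))=0$ and $h^0(\cF(2))\ge2$. Then
\begin{equation}\label{eq:split}
F=G_0^2-G_1G_2,\qquad \cN=(G_0=G_1=G_2=0),
\end{equation}
where $\deg G_1=1,2,3$ respectively, and the intersection is transversal. The third case occurs if and only if $|\cN|=27$.
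\end{lemma}
\begin{proof}
In the three cases put $(m_1,m_2)=(1,3),(1,2),(2,2)$. By \eqref{eq:RR}, we have $h^0(\cF(3))\ge11$ in the first case, and $h^0(\cF(1))\ge1$, $h^0(\cF(2))\ge5$ in the second. So there are $\sigma_i\in H^0(\cF(m_i))$ such that $\sigma_1$ is a nonzero section of least degree and $\sigma_2$ is not a polynomial multiple of $\sigma_1$. Lift $\sigma_1\sigma_2,\sigma_1^2,\sigma_2^2$ to forms $G_0,G_1,G_2$. Then $G_0^2-G_1G_2$ is a constant multiple of $F$.

If it is zero, write $G_0/G_1=R_2/R_1$ in lowest terms. Then $R_1^2$ divides $G_1$, so $\sigma_1/R_1$ is a regular section by normality. Hence $R_1$ is constant and $\sigma_2$ is a multiple of $\sigma_1$, a contradiction. We may thus assume $F=G_0^2-G_1G_2$.

A common zero of the $G_i$ is a singular point, and since it is a node the $G_i$ are local coordinates there. In particular $G_1$ is not a local square on $X$, so $\cF$ is not invertible there. At every other point $\sigma_1$ or $\sigma_2$ generates $\cF$. The last assertion follows from B\'ezout's theorem and \eqref{eq:RR}.
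\end{proof}

\subsection{Half-even sets of cardinality 35}

We use the following theorem of Casnati and Catanese.

\begin{theorem}[{\cite[Theorem~0.3]{CasCat}, \cite[Theorem~0.3]{CasCat2}}]\label{thm:CC}
If $\cN$ is half-even, there are a vector bundle $\cE$ on $\PP^3$ with $H^2_*(\cE)=0$ and an exact sequence $0\to\cE^\vee(-7)\xrightarrow{\varphi}\cE\to\cF\to0$ with $\varphi$ symmetric.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:35}]
Let $|\cN|=35$. As in \cite{NSVar,Cho}, the point is to prove $h^0(\cF(2))=0$. Numerically,
\[
mH-L+E_\cN\equiv K_{\tilde X}+\tfrac12E_\cN+\tfrac12(2m-5)H .
\]
Kawamata--Viehweg vanishing gives $h^1(\cF(m))=0$ for $m\ge3$, and duality gives the same for $m\le0$. Moreover $h^0(\cF(1))=0$ and $\chi(\cF(2))=0$, so by Lemma~\ref{lem:small}
\[
h^1(\cF(1))=h^1(\cF(2))=h^0(\cF(2))\le1 .
\]

Suppose that this number is $1$, and take $\cE$ as in Theorem~\ref{thm:CC}. In the exact sequence $0\to H^1_*(\cE)\to H^1_*(\cF)\to H^2_*(\cE^\vee(-7))\to0$ the outer terms have the same length. So $H^1_*(\cE)$ has length one, and Horrocks' correspondence \cite{Horrocks} gives
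\[
\cE\simeq\Omega^1(-i)\oplus\bigoplus_j\cO(-j)^{\oplus n_j},\qquad i\in\{1,2\}.
\]
Since $H^1_*(\cE^\vee)=0$, for $m\le3$ we have
\[
h^0(\cF(m))=h^0(\Omega^1(m-i))+\sum_{j\le3}(n_j-n_{7-j})\,h^0(\cO(m-j)).
\]
The left side is $0$ for $m\le1$, and is $1$ and $6$ for $m=2$ and $3$. Hence $n_j=n_{7-j}$ for $j\le1$, and $n_2-n_5=1$. Also $n_3-n_4$ equals $2$ if $i=2$ and $-4$ if $i=1$. Put $\mathcal B=\bigoplus_{j\ge4}\cO(-j)^{\oplus n_j}$. Let $\cE'=\Omega^1(-2)\oplus\mathcal B$ if $i=2$, and $\cE'=\mathcal B$ if $i=1$. In both cases $\cE'$ is a direct summand of half the rank of $\cE$. Since $S^2\Omega^1(3)$ and $\Omega^1(1)$ have no sections, $H^0((S^2\cE')(7))=0$. Thus $\varphi$ has a zero diagonal block of half its size, and $\det\varphi$ is a square. This is absurd, as $\det\varphi$ is a reduced equation of $X$.

Therefore $\cF(1)$ and $\cF(2)$ have no cohomology. This means that $\cF(3)$ is Ulrich, and its minimal resolution gives \eqref{eq:res} by \cite[Proposition~2.1]{ES}. The matrix can be taken symmetric by \cite[Theorem~B]{Beauville}.

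Conversely, let $\cF$ be the cokernel of a symmetric representation $A$ of $X$. It is reflexive of rank one and isomorphic to $\mathcal Hom(\cF,\cO_X(-1))$. So it is the sheaf of a unique half-even set, which has weight $35$ because $\chi(\cF(2))=0$. If a symmetric $A'$ has the same cokernel, then $A'=gAh$ with $g,h\in\mathrm{GL}_6(\CC)$. Transposing, we see that $(h^T)^{-1}g$ induces an automorphism of $\cF$. It is therefore scalar, and $A'$ is equivalent to $A$.

Finally, a $65$-nodal sextic has exactly $1300$ half-even sets of $35$ nodes, by the weight enumerator in \cite[Section~3]{Kurz}.
\end{proof}

\section{The lattice of a nodal sextic surface}\label{sec:lattice}

\subsection{Divisors on the double solid}

Let $Y_0$ be the double solid $y^2=F$, let $Y$ be its blow-up at the nodes, and let $\iota$ be the covering involution. Over a node $P$ lies a smooth quadric $Q_P$, whose rulings $f_P,f'_P$ are exchanged by $\iota$. We have $H^3=Q_P^3=2$. The ramification divisor is a copy of $\tilde X$, of class $3H-\sum Q_P$. For $D\in\Pic Y$ put
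\[
v(D)=(D\cdot f_P-D\cdot f'_P)_P\in\ZZ^{\Sing X},
\]
and let $\Lambda$ be the group of all these vectors. Note that $v(H)=v(Q_P)=0$. We write $v\cdot v'$ for the standard inner product, and set
\[
\ip{v,v'}=\tfrac13\,v\cdot v',\qquad \bar v=\{P: v_P\text{ is odd}\}.
\]

\begin{proposition}[{cf.\ \cite{Clemens,EndrassCl}}]\label{prop:lattice}
The lattice $\Lambda$ is primitive in $\ZZ^{\Sing X}$ and has rank at least $\nu-52$. For $v,v'\in\Lambda$, the set $\bar v$ is a word and $\ip{v,v'}$ is an integer.
\end{proposition}
\begin{proof}
Let $Y^\circ$ be the complement of small neighbourhoods of the $Q_P$. We have $\Pic Y=H^2(Y,\ZZ)$, and this group surjects onto $H^2(Y^\circ,\ZZ)$ since $H^1(Q_P,\ZZ)=0$. Each boundary component is $S^2\times S^3$, and $v(D)_P$ is the restriction of $D$ to it. A nearby smooth double solid $Y_t$ is obtained from $Y^\circ$ by gluing in neighbourhoods of the vanishing $3$-spheres. By Mayer--Vietoris, $\Lambda$ is the kernel of the map $\ZZ^{\Sing X}\to H^3(Y_t,\ZZ)$ given by these spheres. The target is free of rank $104$ \cite{Clemens}. The image is isotropic, because the spheres are disjoint. This proves the first assertion.

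Let $v=v(D)$. The class $D+\iota^*D$ is pulled back from the blow-up of $\PP^3$. After changing $D$ by multiples of $H$ and the $Q_P$, we can write
\begin{equation}\label{eq:2D}
2D\sim\xi+\delta H-\sum_{P\in\bar v}Q_P,\qquad \xi=D-\iota^*D,\quad\delta\in\{0,1\}.
\end{equation}
The class $\xi$ is trivial on $\tilde X$, so $\bar v$ is a word of parity $\delta$. Let $\xi'$ correspond to $v'$. Restricting to $Q_P$, and then using $\tilde X\xi\xi'=0$, we find
\begin{equation}\label{eq:int}
Q_P\,\xi\xi'=-2v_Pv'_P,\qquad H\xi\xi'=-2\ip{v,v'}.
\end{equation}
Since $H\xi\xi'=2HD\xi'$, the number $\ip{v,v'}$ is an integer.
\end{proof}

The words $\bar v$ form a code $\cC\simeq\Lambda/2\Lambda$. We call $v$ even or odd according to the parity of $\bar v$. A \emph{$k$-vector} is a vector of $\Lambda$ with $k$ entries $\pm1$ and all other entries zero. By primitivity, every nonzero $v\in\Lambda$ satisfies $v\cdot v\ge15$, with equality only for $15$-vectors.

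\begin{lemma}\label{lem:lift}
For $k=15,24,27$, every $k$-word is the support of a $k$-vector.
\end{lemma}
\begin{proof}
Write $F$ as in \eqref{eq:split}, so that $Y_0$ is $(G_0-y)(G_0+y)=G_1G_2$, and consider the divisor $(G_1=G_0-y=0)$. At a point of $\cN$ it is locally a plane in a quadric cone, so its strict transform meets $Q_P$ in a ruling. At every other node it is Cartier.
\end{proof}

The same proof shows that if $F$ is a square on a plane, then the nodes on that plane form a trope.

\begin{lemma}\label{lem:quad}
If $h,a,b\in\Lambda$, with $h$ odd and $a,b$ even, then
\[
|\bar h|-|\bar h+\bar a|-|\bar h+\bar b|+|\bar h+\bar a+\bar b|\equiv2\ip{a,b}\pmod 8 .
\]
\end{lemma}
\begin{proof}
Multiply the three relations \eqref{eq:2D} for $h,a,b$. Terms with an odd number of factors $\xi$ vanish, as $\iota$ changes their sign. Write $\bar h_P\in\{0,1\}$ for the parity of $h_P$, and similarly for $a,b$. By \eqref{eq:int},
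\[
4D_hD_aD_b=-\ip{a,b}+\sum_P\bigl(\bar h_Pa_Pb_P+h_P\bar a_Pb_P+h_Pa_P\bar b_P-\bar h_P\bar a_P\bar b_P\bigr).
\]
Modulo $4$, a summand is $2$ if $h_P,a_P,b_P$ are all odd, and $0$ otherwise. Hence $\ip{a,b}\equiv2|\bar h\cap\bar a\cap\bar b|\pmod4$. The left side in the lemma equals $4|\bar h\cap\bar a\cap\bar b|-2|\bar a\cap\bar b|$. Finally $4$ divides $|\bar a\cap\bar b|$, because even weights are divisible by $8$.
\end{proof}

\subsection{Tropes and pencils of cubic surfaces}

The letters $t$ and $u$ will denote $15$-vectors and $27$-vectors, and $T$ and $U$ their supports.

\begin{proposition}\label{prop:plane}
For every $15$-vector $t$ and all $v,v'\in\Lambda$,
\begin{equation}\label{eq:plane}
2\sum_{P\in T}v_Pv'_P=\ip{v,v'}+\ip{t,v}\ip{t,v'}.
\end{equation}
\end{proposition}
\begin{proof}
Let $\Pi\subset Y$ be the divisor constructed for $T$ in Lemma~\ref{lem:lift}, and first take $t=v(\Pi)$. The surface $\Pi$ is a plane blown up at the points of $T$, and $\Pi+\iota^*\Pi\sim H-\sum_{P\in T}Q_P$. Let $\xi$ correspond to $v$. On $\Pi$ it has degree $\pm v_P$ on the exceptional curves, and $H\Pi\xi=-\ip{t,v}$. Hence $\Pi\xi^2=\ip{t,v}^2-\sum_Tv_P^2$. On the other hand,
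\[
\Pi\xi^2=\tfrac12(\Pi+\iota^*\Pi)\xi^2=-\ip{v,v}+\sum_{P\in T}v_P^2 .
\]
Comparing and polarizing gives \eqref{eq:plane}. If $v$ is any $15$-vector with support $T$, the formula gives $\ip{t,v}=\pm5$, so $v=\pm t$.
\end{proof}

\begin{corollary}\label{cor:tropes}\leavevmode
\begin{enumerate}
\item Distinct tropes $T,T'$ share three nodes, $\ip{t,t'}=\pm1$, and $t'=\ip{t,t'}\,t$ on $T\cap T'$.
\item Three distinct tropes share exactly one node if $\ip{t,t'}\ip{t',t''}\ip{t'',t}=1$. Otherwise they share none and their sum is a $27$-word; we then call the triple \emph{negative}.
\item A $24$-word meets every trope.
\item Either $\ip{t,u}=\pm3$ and $|T\cap U|=9$, or $\ip{t,u}=\pm1$ and $|T\cap U|=5$. In the first case $t_Pu_P$ is constant on $T\cap U$. In the second it has one sign at four nodes and the opposite sign at the fifth, which we call the \emph{marked node} of $u$ on $T$.
\end{enumerate}
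\end{corollary}
\begin{proof}
The even word $T+T'$ has weight at most $30$, hence $24$. Everything else is read from \eqref{eq:plane}, taking for $v,v'$ the vectors concerned.
\end{proof}

\begin{proposition}\label{prop:pencil}
For every $27$-vector $u$ there are at least $\rk\Lambda-7$ vectors $t$, linearly independent modulo $u$, which are $15$-vectors with $\ip{t,u}=3$.
\end{proposition}
\begin{proof}
Write $F$ as in \eqref{eq:split} for the word $U$, and let $u_0$ be the vector given by Lemma~\ref{lem:lift}. The two vectors $(u\pm u_0)/2$ lie in $\Lambda$ and their squares add up to $27<30$, so $u=\pm u_0$. Consider
\[
Y'=(s_0^2G_1+2s_0s_1G_0+s_1^2G_2=0)\subset\PP^1\times\PP^3 .
\]
This is a small resolution of the nodes of $Y_0$ over $U$. Thus $\Cl Y'=\Cl Y_0$ surjects onto $\Lambda$, and a fibre of $Y'\to\PP^1$ maps to $\pm u$. The generic fibre is a smooth cubic surface, whose Picard group has rank at most $6$ modulo $H$. So the components of the fibres span a subgroup of $\Lambda$ of corank at most $6$. A reducible cubic has at most one component which is not a plane, and that component is reduced. Hence the subgroup is spanned by $u$ and the vectors of planes in fibres.

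Given such a plane $(\ell=0)$, change the coordinates on $\PP^1$ so that $G_1=\ell q$. Its vector is then a $15$-vector $t$, supported on the transversal intersection $(\ell=G_0=qG_2=0)$. The nine points with $G_2=0$ lie in $U$, so $\ip{t,u}=\pm3$.
\end{proof}

\section{Words on at most 61 nodes}\label{sec:61}

For $S\subset\Sing X$, let $\Lambda_S$ consist of the vectors of $\Lambda$ supported in $S$. We call it a \emph{section} of $\Lambda$. It is primitive, so its words form a code $\cC_S$ of dimension $\rk\Lambda_S$. By Lemma~\ref{lem:lift}, this code contains all $15$-, $24$- and $27$-words inside $S$. Deleting a node from $S$ lowers the rank by at most one, so we can shrink a section to any smaller rank. If all words of $\cC_S$ are even, then $v\cdot v\ge24$ for all nonzero $v\in\Lambda_S$, with equality exactly for the $24$-vectors. The \emph{trace} of a word on a set of nodes is its intersection with that set.

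\subsection{Even words}

Consider a code of dimension $k$ consisting of even words, $a_{24}$ of which have weight $24$. If the words cover at most $n$ nodes, their mean weight is at most $n/2$. Hence
\begin{equation}\label{eq:first}
a_{24}\ge2^{k-4}(64-n)-4 .
\end{equation}
For any code and any set $Z$ of coordinates, the function $|Z|-2|w\cap Z|$ of the word $w$ is a sum of $|Z|$ characters. So its mean is nonnegative, and its mean square is at least $|Z|$. Apply this to $x=61-2|w|$, adding zero coordinates if necessary, and use $4(|w|-32)(|w|-40)=x^2+22x+57$. We get
\begin{equation}\label{eq:second}
a_{24}\ge59\cdot2^{k-8}-10\qquad\text{if $n\le61$ and the code has no $56$-word.}
\end{equation}

We use some classical facts on lattices \cite{CS,CScells}. A lattice of rank $8$ has at most $120$ pairs of minimal vectors. A lattice of rank $3$ has at most $6$ pairs, with equality only if it is similar to $D_3=A_3$. The points of $E_6$ nearest to a given point $p$ are the vertices of a face of a Delaunay cell. There are $27$ of them if $p\in E_6^*\setminus E_6$. Otherwise there are at most $6$, or they are the $10$ vertices of a cross-polytope whose edges span a sublattice $D_5$.

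\begin{lemma}\label{lem:56}\leavevmode
\begin{enumerate}
\item If the words of $\cC_S$ are even and cover at most $56$ nodes, then $\rk\Lambda_S\le7$.
\item Let $W$ be a $56$-word. For every word $w$ we have $|w|+|w+W|=56+2|w\setminus W|$. The number $|w\setminus W|$ is divisible by $4$ if $w$ is even, and is odd if $w$ is odd. The words contained in $W$ form a code of dimension at most $7$.
\end{enumerate}
\end{lemma}
\begin{proof}
If (1) fails, shrink to rank $8$. Then \eqref{eq:first} gives $124$ pairs of minimal vectors, which is too many.

In (2) the formula is clear, and the congruences follow from Theorem~\ref{thm:weights}. The words in $W$ other than $\varnothing$ and $W$ come in complementary pairs of weights $24$ and $32$. So $\cC_W$ and $W$ span all words in $W$. If their dimension exceeds $7$, then by (1) the code $\cC_W$ has dimension $7$ and does not contain $W$. All its nonzero words then have weight $24$. But the sum of the weights in a code of dimension $7$ is divisible by $64$, and $24\cdot127$ is not.
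\end{proof}

Put $(v,v')=\frac1{12}v\cdot v'$, so that a $24$-vector has norm $2$. On even vectors this form takes values in $\frac12\ZZ$, because even words meet in an even number of nodes. By a \emph{root sublattice} we mean a sublattice of $\Lambda$ which is a root lattice for this form, and whose roots are $24$-vectors. The roots of $D_k$ are written $\pm\varepsilon_i\pm\varepsilon_j$.

\begin{lemma}\label{lem:roots}
The support of a root sublattice $E_6$ has $54$ nodes. A root sublattice $E_7$ contains a vector whose word has weight $56$. The support of a root sublattice $D_k$ has $\sigma+k(12-\sigma/4)$ nodes, where $\sigma\le48$ is the weight of the word of $2\varepsilon_1$.
\end{lemma}
\begin{proof}
On a root sublattice $\Gamma$ write $v_P=(\omega_P,v)$ with $\omega_P\in\Gamma^*$. Since $|v_P|\le1$ on roots, $\omega_P$ is zero or minuscule. Taking the trace of $\sum_Pv_P^2=12(v,v)$ gives $\sum_P(\omega_P,\omega_P)=12\rk\Gamma$. The minuscule weights of $E_6$ and $E_7$ have norms $4/3$ and $3/2$, so the supports have $54$ and $56$ nodes. In $E_7$, twice a minuscule weight has odd product with every minuscule weight. In $D_k$ the minuscule weights are the $\pm\varepsilon_i$ and the $(\pm\frac12,\dots,\pm\frac12)$, and $\sigma$ counts the nodes of the second kind.
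\end{proof}

\begin{proposition}\label{prop:even}
If $|S|\le61$ and $\rk\Lambda_S=9$, then $\cC_S$ contains an odd word or a $56$-word.
\end{proposition}
\begin{proof}
Suppose not. We build larger and larger root sublattices until we reach a contradiction.

\emph{Step 1: a section $D_3$.} Among $m$ subsets of size $r$ in a set of size at most $n$, there is one whose intersections with the others have total size at least $mr^2/n-r$. This follows from the Cauchy--Schwarz inequality, and we use it three times.

By \eqref{eq:second} we can choose $108$ words of weight $24$. Any two meet in $12$ nodes or in at most $8$. Since $108\cdot24^2/61-24>8\cdot107+4\cdot34$, one of them, $w_1$, meets at least $35$ others in $12$ nodes. Two words with the same trace outside $w_1$ are equal or differ by $w_1$. So we obtain $18$ distinct traces of size $12$ on at most $37$ nodes.

All traces outside $w_1$ have size divisible by $4$, so any two meet in an even number of nodes. If two of our traces met in at least $6$, we would get a section of rank $3$ on at most $42$ nodes, with $7$ pairs of minimal vectors by \eqref{eq:first}. So they meet in $0$, $2$ or $4$ nodes. Since $18\cdot12^2/37-12>2\cdot17+2\cdot12$, the trace of some $24$-word $w_2$ meets at least $13$ of the others in $4$ nodes.

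This gives $13$ distinct traces of size $8$ on the at most $25$ nodes outside $w_1\cup w_2$. Since $13\cdot8^2/25-8>2\cdot12$, two of them, coming from $24$-words $w_3$ and $w_4$, meet in at least $3$ nodes. The set $w_1\cup w_2\cup w_3$ has $44$ nodes. By \eqref{eq:first}, its section has rank $3$ and has $6$ pairs of minimal vectors, so it is $D_3$. The word $w_4$ has between $1$ and $5$ nodes outside this set.

\emph{Step 2: enlarging a section.} Let $\Gamma=\Lambda_{S'}$ be a root sublattice of rank $k$ whose support $S'\subset S$ has $n\le56$ nodes. The words in a coset of $\cC_{S'}$ in $\cC_S$ have a common trace $Z$ on $S\setminus S'$, and mean weight $n/2+|Z|$. So the number of $24$-words in the coset is at least
\begin{equation}\label{eq:coset}
2^{k-4}(64-n-2|Z|).
\end{equation}
If $Z=\varnothing$, the coset contains a $24$-word inside $S'$ and is trivial. The traces therefore form a code of dimension $9-k$ and length at most $61-n$.

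Let $Z$ be a nonzero trace of minimal weight, and suppose that \eqref{eq:coset} is positive. Choose a $24$-vector $c$ in its coset. The section $\Lambda_{S'\cup Z}$ has rank $k+1$. As $c$ has entries $\pm1$ on $Z$, this section equals $\Gamma+\ZZ c$, and all $24$-vectors of the coset lie in $\pm c+\Gamma$. Let $p$ be the orthogonal projection of $c$ to $\Gamma\otimes\QQ$. Then $2p\in\Gamma^*$, the origin is a nearest point of $\Gamma$ to $p$, and the number of nearest points is at least \eqref{eq:coset}. For $\Gamma=D_k$ we have $|p_i|+|p_j|\le1$ for $i\neq j$. Up to signs and order, the possibilities are:
\[
\begin{array}{c|c|c|c|c}
p&(1,0^{k-1})&((\frac12)^j,0^{k-j}),\ j\ge1&(\frac34,(\frac14)^{k-1})&0\text{ or }((\frac14)^k)\\ \hline
\text{nearest points}&2k&2^{j-1}&k&1
\end{array}
\]
Note also that the functional $\chi_Z=(2c,\cdot)\bmod2$ on $\Gamma$ is defined for any $c\in\Lambda_S$. It depends only on the trace $Z$ of $\bar c$, and is additive in $Z$.

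\emph{Step 3: from $D_3$ to $E_6$.} Binary linear codes with length and dimension $(13,5)$, $(9,4)$, $(7,3)$, $(5,3)$ have minimal weight at most $5,4,4,2$ respectively \cite{BV}.

For the section $D_3$ of Step~1 we have $|Z|\le5$. There are at least $5$ nearest points, so $p=(1,0,0)$ and we obtain a section $D_4$. Its support has $48$ nodes. Its three nonzero words not coming from roots have weight at least $32$, and total weight $8\cdot48-12\cdot24=96$. Thus $\sigma=32$ in Lemma~\ref{lem:roots}, and any $D_k$ containing this $D_4$ has $n=32+4k$.

For $D_4$ we have $|Z|\le5$, hence at least $6$ nearest points. So $p$ is $(1,0^3)$ or $((\frac12)^4)$, and we obtain a section $D_5$.

For $D_5$ we have $|Z|\le4$, hence at least $8$ nearest points. We obtain a section $D_6$ or $E_6$, unless every minimal trace has $p=((\frac12)^4,0)$. In that case the minimal weight is $4$, and $\chi_Z$ is one of the five coordinate functions modulo $2$ whenever $|Z|=4$. Consequently no three traces of weight $4$ add up to zero. However, the $15$ nonzero traces have total weight at most $72$. If all weights are even, at least $9$ traces have weight $4$. If not, at least $5$ of the $7$ nonzero even traces have weight $4$. In both cases these make up more than half of a group, so three of them add up to zero, a contradiction.

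For $D_6$ we have $|Z|\le2$, hence at least $16$ nearest points. So $p$ has at least five coordinates $\pm\frac12$, and $c$ spans an $E_6$ with a suitable $D_5\subset D_6$. This $E_6$ is primitive of corank one in the section $D_6+\ZZ c$ and has smaller support. It is therefore a section too.

\emph{Step 4: the section $E_6$.} Now $n=54$ and $|Z|\le4$, so there are at least $8$ nearest points. If $p\in E_6^*$ we obtain $E_7$, and hence a $56$-word. Otherwise there are $10$ nearest points and $|Z|=4$. The seven nonzero traces have total weight at most $28$, so they are all minimal and the same applies to each.

Every nearest point $\gamma$ satisfies $(2p,\gamma)=(\gamma,\gamma)\in2\ZZ$. So $\chi_Z$ is a nonzero functional vanishing on a $D_5$, and it takes the value $1$ on exactly $16$ of the $36$ pairs of roots. On each root, either none or four of the seven functionals take the value $1$. Their common kernel in $E_6/2E_6$ thus contains $36-7\cdot16/4=8$ pairs of roots. These give eight distinct nonzero classes in a space of dimension $3$ over $\FF_2$, which is impossible.
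\end{proof}

\subsection{Odd words}

\begin{proposition}\label{prop:61}
If $|S|\le61$ and $\rk\Lambda_S\ge9$, then $\cC_S$ contains a $27$-word or a $35$-word.
\end{proposition}
\begin{proof}
Shrink to rank $9$, and suppose there is no such word. Then $S$ contains no negative triple of tropes. We can choose the signs of its $15$-vectors so that $\ip{t,t'}=1$ for all distinct tropes. They are then linearly independent, so $S$ contains at most $9$ tropes. We first show that $\cC_S$ has odd words, all of weight $7$ modulo $8$, and we count its $24$-words.

\emph{Case 1: $\cC_S$ contains a $56$-word $W$.} Take traces on the at most five nodes of $S\setminus W$. By Lemma~\ref{lem:56}, the kernel has dimension at most $7$, and the traces of even words span at most one dimension. Hence the kernel has dimension $7$, and the nonzero traces are one set of size $4$ and two sets of odd size. Each is the trace of $64$ pairs $\{w,w+W\}$.

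For a trace of size $1$ or $5$, the weights in a pair add up to $58$ or $66$. Each of the $64$ pairs would then contain a trope. So both odd traces have size $3$, and all odd weights are $15$, $31$ or $47$. By Corollary~\ref{cor:tropes}(2), each odd trace belongs to at most two tropes. The mean square bound gives
\[
\sum_{w\in\cC_S}(|w\cap W|-28)^2\ge512\cdot14=7168 .
\]
The kernel contributes $2\cdot28^2+126\cdot4^2=3584$. The odd words contribute at most $8\cdot16^2=2048$. The rest comes from pairs of weights $(24,40)$, each contributing $128$, so there are at least $12$ such pairs. Adding the $63$ in the kernel, we find at least $75$ words of weight $24$.

\emph{Case 2: $\cC_S$ contains no $56$-word.} By Proposition~\ref{prop:even} there are $256$ odd words. By \eqref{eq:second} there are at least $49$ words of weight $24$. A node lying in all odd words lies in no even word. There are at most four such nodes, since otherwise deleting one of them would contradict Lemma~\ref{lem:56}(1). So the mean odd weight is at most $65/2$.

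Let $s$ be the number of words of weight $3$ modulo $8$. They have weight at least $43$, so $12s-16\cdot9\le256\cdot\frac32$, and $s\le44$. By Lemma~\ref{lem:quad}, the function $(|w|+1)/4\bmod2$ has degree at most two on the affine space of odd words. A nonzero function of degree at most two is nonzero on at least a quarter of the space. Hence $s=0$.

\emph{Conclusion.} In both cases Lemma~\ref{lem:quad} shows that $(\,,\,)$ is integral on the even vectors of $\Lambda_S$. The even vectors of norm $2$ are the $24$-vectors, so these form a simply laced root system $\Phi$ of rank at most $9$. If $\Phi$ does not contain $D_8$, it has at most $66$ pairs of roots. If it contains neither $D_8$ nor $E_7$, it has at most $45$. In Case~2, $E_7$ is excluded by Lemma~\ref{lem:roots}. Thus $\Phi$ contains $D_8$ in both cases.

The support of this $D_8$ has $96-\sigma\le61$ nodes. As $\sigma\le48$ is an even weight, $\sigma=40$ and the support has $56$ nodes. Let $\Lambda'=\Lambda\cap(D_8\otimes\QQ)$. If $h\in\Lambda'$ were odd, then $2h\in D_8^*$ would have odd norm and would lie in $\varepsilon_1+D_8$. This would give $\varepsilon_1\in\Lambda$, although $\varepsilon_1\cdot\varepsilon_1=12<15$. So $\Lambda'$ yields an $8$-dimensional code of even words on $56$ nodes. By \eqref{eq:first}, $\Phi$ has at least $124$ pairs of roots. But a simply laced root system of rank at most $9$ has at most $121$.
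\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

By Theorem~\ref{thm:35} and Proposition~\ref{prop:smooth}, part (1) amounts to excluding the following situation:
\begin{equation}\tag{$\ast$}\label{star}
\text{$X$ has exactly $62$ nodes and no $35$-word.}
\end{equation}
Under this assumption $\dim\cC=\rk\Lambda\ge10$. Proposition~\ref{prop:61} then shows that
\begin{equation}\label{eq:avoid}
\text{every node is avoided by some $27$-word.}
\end{equation}
We will contradict this.

\begin{lemma}\label{lem:no56}
Assume \eqref{star}. Then $\cC$ contains no $56$-word.
\end{lemma}
\begin{proof}
Let $W\in\cC$ be a $56$-word, and take traces on the six other nodes. By Lemma~\ref{lem:56}, the traces of $\cC$ span at least three dimensions, and those of even words have size $0$ or $4$. So the six nodes split into three pairs, the nonzero even traces are the unions of two pairs, and the odd traces form one further coset. Any such coset contains two sets of size $3$. Their union misses one node $P$, and they span the traces avoiding $P$. A $27$-word $U$ avoiding $P$ thus has $|U\setminus W|=3$. Then $|U+W|=35$, a contradiction.
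\end{proof}

\begin{lemma}\label{lem:marked}
Assume \eqref{star}. Let $T\ne T'$ be tropes and $u$ a $27$-vector with $|U\cap T|=5$. If $|U\cap T\cap T'|$ is odd, then the marked node of $u$ on $T$ lies in $T'$.
\end{lemma}
\begin{proof}
Choose signs so that $\ip{t,u}=\ip{t,t'}=1$. If the marked node is not in $T'$, then \eqref{eq:plane} gives $2|U\cap T\cap T'|=\ip{t',u}+1\le4$. Hence $|U\cap T\cap T'|=1$ and $|U\cap T'|=5$. So $U$ meets the $24$-word $T+T'$ in $8$ nodes, and $|U+T+T'|=35$.
\end{proof}

\begin{proposition}\label{prop:noneg}
Assume \eqref{star}. Then there is no negative triple of tropes.
\end{proposition}
\begin{proof}
Given a negative triple, choose signs so that $\ip{t_i,t_j}=-1$ for $i\ne j$. Then $u=t_1+t_2+t_3$ is a $27$-vector. Proposition~\ref{prop:pencil} gives a fourth trope $T$ with $\ip{t,u}=3$, that is, $\ip{t,t_i}=1$ for all $i$. By Corollary~\ref{cor:tropes}, the sets $L_i=T\cap T_i$ are disjoint and have three nodes each. Let $R$ consist of the other six nodes of $T$.

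Let $\mathcal D$ be the code of traces of $\cC$ on $T$. It contains $L_1,L_2,L_3$ and $R$. A word and its trace have the same parity, since $|w+T|=|w|+15-2|w\cap T|$. A nonzero word disjoint from $T$ is thus even, and has weight at least $32$ by Corollary~\ref{cor:tropes}(3). Two such words would cover at least $48$ nodes, and only $47$ are available. So the kernel of $\cC\to\mathcal D$ has dimension at most $1$.

By Theorem~\ref{thm:weights} and Lemma~\ref{lem:no56}, a word of $\cC$ whose trace has size $1$ or $5$ is a $27$-word. We deduce three rules.
\begin{enumerate}
\item[(a)] No trace has size $1$.
\item[(b)] A trace of size $5$ meets at most one $L_i$ in an odd number of nodes.
\item[(c)] If the kernel is nonzero, a trace of size $5$ meets no $L_i$ in exactly one node.
\end{enumerate}
Rule (a) follows from Corollary~\ref{cor:tropes}(4), and (b) from Lemma~\ref{lem:marked}. In (c) the trace comes from two different $27$-words. Restriction of vectors to $T$ is injective by \eqref{eq:plane}, so their marked nodes differ. By Lemma~\ref{lem:marked}, an $L_i$ meeting the trace in an odd number of nodes contains both.

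The \emph{type} $(j_1,j_2,j_3;j)$ of a trace records its numbers of nodes in $L_1,L_2,L_3,R$. We ignore the order of the $L_i$. We may replace any of the four parts of a trace by its complement. Let $\mathcal D'$ be the space of traces with $j$ even, modulo $L_1,L_2,L_3,R$. Its elements have components $(c_1,c_2,c_3;r)$, where $c_i\in\FF_2^2$ and $r\in\FF_2^4$ are subsets modulo complements.

Suppose first that the kernel is zero. Then $\dim\mathcal D'\ge5$, so some nonzero $z\in\mathcal D'$ has $r=0$. Every nonzero element with $r=0$ has all $c_i\ne0$, because the types $(1,0,0;0)$ and $(1,1,3;0)$ are forbidden. Choose linear forms $\phi_i$ taking the value $1$ on the $i$th component of $z$. At least four elements of $\mathcal D'$ satisfy $\phi_i(c_i)=1$ for all $i$. They all have $r=0$, because $(1,1,1;2)$ is forbidden. Two of them have the same $c_1$. Their difference is nonzero and has $r=c_1=0$, a contradiction.

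Suppose now that the kernel is nonzero. The types
\[
(1,0,0;0),\ (1,1,3;0),\ (1,2,2;0),\ (1,0,0;4),\ (1,2,0;2),\ (1,1,1;2)
\]
are all forbidden, so $c_1=c_2=c_3=0$ throughout $\mathcal D'$. As $\dim\mathcal D\ge9$, the code $\mathcal D$ contains all even subsets of $R$, and also a trace with $j$ odd. We can then modify this trace to have one of the types $(0,0,0;1)$, $(1,3,0;1)$, $(1,1,0;3)$, $(1,1,2;1)$. Each of them is forbidden.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Assume \eqref{star}. By Proposition~\ref{prop:noneg}, we can choose one vector for each trope so that $\ip{t,t'}=1$ for distinct tropes. These vectors agree at common nodes. After changing the signs of some coordinates, they are the characteristic functions of the tropes. Then \eqref{eq:plane} reads
\begin{equation}\label{eq:line}
2\sum_{P\in T\cap T'}v_P=\ip{t,v}+\ip{t',v}\qquad(T\ne T').
\end{equation}

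Let $u$ be a $27$-vector. We cannot have both $\ip{t,u}=3$ and $\ip{t',u}=-3$, since $u-t+t'$ would then be a $15$-vector forming a negative triple with $t$ and $t'$. By Proposition~\ref{prop:pencil}, after changing the sign of $u$ if necessary, there are three tropes with $\ip{t_i,u}=3$. Let $P_0$ be their common node. We have $u\ge0$ on each $T_i$, and $u=1$ on $T_i\cap T_j$ by \eqref{eq:line}. Hence $P_0\in U$, and $u'=t_1+t_2-u$ is also a $27$-vector. It satisfies $\ip{t_1,u'}=\ip{t_2,u'}=3$ and $\ip{t_3,u'}=-1$.

Let $T$ be a trope avoiding $P_0$. It meets the sets $T_i\cap T_j$ in three distinct nodes $P_{ij}$, at which $u=1$. So $\ip{t,u}\in\{1,3\}$. If $\ip{t,u}=3$, then $\ip{t,u'}=-1$ and the marked node of $u'$ on $T$ is $P_{12}$. But $u'$ has sum $-1$ on $T\cap T_3$, and $P_{12}\notin T_3$. This contradicts Lemma~\ref{lem:marked}. Therefore
\begin{equation}\label{eq:one}
\ip{t,u}=1\quad\text{for every trope $T$ avoiding $P_0$.}
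\end{equation}
By \eqref{eq:line}, $U\cap T\cap T_i$ then consists of the two nodes $P_{ij}$, $j\ne i$. So each node of $U\cap T$ lies in an even number of $T_1,T_2,T_3$.

Suppose that a second trope $T'$ avoids $P_0$. Then $u$ has sum $1$ on $T\cap T'$. By Lemma~\ref{lem:marked} this set contains the marked node of $u$ on $T$, where $u=-1$. So all three nodes of $T\cap T'$ lie in $U$, and $\sum_i|T\cap T'\cap T_i|$ is even. By Corollary~\ref{cor:tropes}(2) this sum is $3$. Hence at most one trope avoids $P_0$.

Proposition~\ref{prop:pencil}, applied to $u'$, gives a trope $T_4\ne T_1,T_2$ with $\ip{t_4,u'}=3$. Then $\ip{t_4,u}=-1$, so $T_4\ne T_3$, and $P_0\in T_4$ by \eqref{eq:one}. Thus $P_0$ lies in at least four tropes, and in all tropes but at most one. Two nodes with this property would lie in three common tropes, contrary to Corollary~\ref{cor:tropes}(2). So $P_0$ does not depend on $u$, and it lies in every $27$-word. This contradicts \eqref{eq:avoid}.
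\end{proof}

For part (2) we smooth two nodes of a $63$-nodal sextic. Building sextics with many nodes from eight tangent lines to a conic is a classical idea, going back to Gallarati \cite{Gallarati}. What we need here is control of the words.

\begin{example}\label{ex}
Choose general $\lambda_1,\lambda_2,\lambda_3\in\CC$ and put $\mu_i=\lambda_i^2$. Below, $(i,j,k)$ runs through the cyclic permutations of $(1,2,3)$. Set
\begin{gather*}
l_i=x_i-x_j-x_k,\qquad \Delta=l_1^2-4x_2x_3,\qquad f=\mu_1\mu_2\mu_3\sum\mu_ix_j^2x_k^2l_jl_k,\\
b=\sum\bigl(\mu_i^2x_j^2x_k^2-\mu_j\mu_kx_i^2(l_i^2-2x_jx_k)\bigr),
\end{gather*}
and let $X$ be defined by
\[
F=\Delta x_0^4+bx_0^2-f .
\]

\emph{The discriminant.} Put $(p_1,p_2,p_3)=(s,1-s,-1)$, and identify $\PP^2$ with the space of unordered pairs $\{s,s'\}$ in $\PP^1$ by $x_i=p_i(s)p_i(s')$. Then $\Delta=(s-s')^2$ and $l_i=p_j(s)p_k(s')+p_k(s)p_j(s')$. Let $e_i=\lambda_ip_jp_k$ and $\gamma=(e_1^2,e_2^2,e_3^2)$. For the nondegenerate quadratic form $q(z)=\sum z_i^2-2\sum z_jz_k$ we have
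\[
g:=q(\gamma)=\prod(e_1\pm e_2\pm e_3).
\]
The quartic $b$ is the polar form of $q$ evaluated at $\gamma(s),\gamma(s')$. The components of $\gamma(s)\times\gamma(s')$ are $(s'-s)\mu_j\mu_kx_i^2l_i$. Lagrange's identity therefore gives $g(s)g(s')-b^2=4\Delta f$, that is,
\begin{equation}\label{eq:disc}
4\Delta F=\eta^2-g(s)g(s'),\qquad \eta=2\Delta x_0^2+b .
\end{equation}
Each of the four factors of $g$ is a general quadratic. No two have a common root, since at a zero of $e_i$ exactly one of $e_j,e_k$ vanishes. So $g$ has eight distinct roots $s_1,\dots,s_8$. Thus $g(s)g(s')=\ell_1\cdots\ell_8$ defines eight tangent lines to the conic $\Delta=0$, meeting in the $28$ points $\{s_m,s_n\}$. At these points $b\ne0$, because $\gamma(s_m)$ and $\gamma(s_n)$ are nonproportional isotropic vectors of $q$.

\emph{The nodes.} The point $O=(1:0:0:0)$ is a node with tangent cone $\Delta$. Where $x_0\Delta\ne0$, we can use $\eta$ as a local coordinate in place of $x_0$. By \eqref{eq:disc}, the singularities there are $28$ pairs of nodes, one pair over each point $\{s_m,s_n\}$. Let $W$ be the set of these $56$ nodes. At a singular point other than $O$ with $x_0\ne0$ and $\Delta=0$ we would have $b=f=0$. Then $\ell_1\cdots\ell_8=b^2+4\Delta f$ would be singular at a point of the conic, which it is not.

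On $x_0=0$ the singular points are those of the curve $f=0$. As the $\mu_i$ vary, this curve moves in a net. The base points are the three coordinate points $V_i$ and the three points $N_i=(x_i=0,\ x_j=x_k)$. By Bertini's theorem the curve is smooth elsewhere. Up to constants, the quadratic part of $f$ is $\mu_jx_k^2+\mu_kx_j^2$ at $V_i$ and $l_jl_k$ at $N_i$. Also $b(V_i)=-\mu_j\mu_k$ and $b(N_i)=\mu_i^2$ are nonzero. So these six points are nodes of $X$, and $X$ is a nodal sextic with $63$ nodes.

\emph{Some words.} On each plane $\ell_m=0$ the form $\Delta$ is a square, hence so is $F$. The resulting trope $T'_m$ consists of $O$ and the seven pairs of nodes over the line $\ell_m=0$.

Next write $g=g_+g_-$ with $g_\pm=e_i^2-(e_j\pm e_k)^2$. On the plane $x_0=\lambda_j\lambda_kx_i$ we have
\[
\eta=b+2\bigl(e_j(s)e_k(s')-e_k(s)e_j(s')\bigr)^2=\tfrac12\bigl(g_+(s)g_-(s')+g_-(s)g_+(s')\bigr).
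\]
Hence $16\Delta F=(g_+(s)g_-(s')-g_-(s)g_+(s'))^2$ on this plane, and $F$ is a square there. The resulting trope $T_i$ contains $V_j,V_k,N_i$. It contains one node over $\{s_m,s_n\}$ if $s_m$ and $s_n$ are roots of the same factor $g_\pm$, and none otherwise.

The three factorizations $g=g_+g_-$ are the three ways of pairing the four quadratic factors of $g$. Any two roots lie together in one or in all three of them. It follows that the word $M=T_1+T_2+T_3$ consists of $N_1,N_2,N_3$ and exactly one node from each of the $28$ pairs. Adding to $M$ its image under $x_0\mapsto-x_0$, we see that $W$ is a word.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $X$ be as in Example~\ref{ex}. We claim that every $35$-word contains $V_2$ or $V_3$.

Regard the $28$ pairs of nodes as the edges of the complete graph on $s_1,\dots,s_8$. The sums of an even number of the $T'_m$ are the cuts whose two sides have even size. They form a code of dimension $6$, and together with $W$ they span a code of dimension $7$. By Lemma~\ref{lem:56}, this code contains all words inside $W$. In particular, every word inside $W$ is a union of pairs.

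Let $w$ be an odd word avoiding $V_2$ and $V_3$. Outside $W$, the even words $w+M$ and $T'_1+M$ have traces in the five-element set $\{O,N_1,N_2,N_3,V_1\}$. The second trace is $\{O,N_1,N_2,N_3\}$. Both traces and their sum have size $0$ or $4$, so the first is either empty or equal to the second. If it is empty, then $w+M$ is a union of pairs and $|w|=31$. Otherwise $w\setminus W=\{O\}$, so $|w|+|w+W|=58$. As there is no $23$-word, $|w|\ne35$. This proves the claim.

Given $\nu\le61$, apply Proposition~\ref{prop:smooth} to any set of $\nu$ nodes containing neither $V_2$ nor $V_3$. The resulting nodal sextic has no $35$-word, so it is not a symmetroid by Theorem~\ref{thm:35}.
\end{proof}

\end{document}
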